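\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cc}[1]{\textsf{#1}}

\title{Hardness of Hamming Approximation by Pruning a Short List}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Why should it be hard to guess even half the bits of an \cc{NP} witness?}
Sheldon and Young proved that, unless \cc{P}${}={}$\cc{NP}, no polynomial-time algorithm can always get within Hamming distance $n/2+\sqrt{\alpha n\ln n}$ of a witness for the universal verifier, for any constant $\alpha>0$. They also proved a randomized counterpart. Their argument repeatedly renumbers an exponentially large set of candidates, building each new verifier around the previous one.

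We give a simpler proof of both statements. It keeps a short list of partial assignments, labels them with the words of a covering code, and discards the one whose label is farthest from the approximation.

The same algorithm shows that, unless \cc{P}${}={}$\cc{NP}, the natural verifier for 3-SAT has no $n/2$-approximation algorithm. This answers the deterministic form of a question of Sheldon and Young.
\end{abstract}

\section{Introduction}

Suppose that a SAT solver gives up and passes its current assignment to a local search. The search is helped if this assignment has few wrong bits, however many clauses it violates. Coin flips get about half the bits right. Sheldon and Young~\cite{SY} showed that, for a suitable verifier, an efficient algorithm cannot \emph{guarantee} even that much, unless \cc{P}${}={}$\cc{NP}. This note gives a short proof of their theorem.

\subsection{Previous results}

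\paragraph{Definitions.}
A \emph{verifier} is an algorithm $V(x,w)$ that runs in time polynomial in $|x|$. The strings $w$ that it accepts are the \emph{witnesses} for $x$. A \emph{$d(n)$-approximation algorithm} for $V$ maps $(x,n)$ to an $n$-bit string in polynomial time. Whenever $x$ has an $n$-bit witness, the output must lie within Hamming distance $d(n)$ of at least one such witness. A randomized algorithm has \emph{failure probability} $\delta(n)$ if, on each input, it violates this requirement with probability at most $\delta(n)$.

The \emph{universal verifier} $V_\U$ accepts $((V,x,1^t),w)$ when $V$ accepts $(x,w)$ within $t$ steps. An approximation algorithm for $V_\U$ gives one for any verifier $V$, with the same guarantee. Indeed, when $t\ge n$ bounds the running time of $V$, the $n$-bit witnesses for $x$ and for $(V,x,1^t)$ coincide.

\paragraph{Error-correcting codes give hardness below $n/2$.}
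Kumar and Sivakumar~\cite{KS} obtained hardness at distances $n/2-o(n)$ by encoding witnesses with a list-decodable code. Better codes, due to Guruswami and Sudan~\cite{GS} and Guruswami and Rudra~\cite{GR}, brought the distance up to $n/2-n^{2/3+\epsilon}$. Feige, Langberg and Nissim~\cite{FLN} treated natural verifiers, such as the one for 3-SAT whose witnesses are the satisfying assignments.

\paragraph{Renumbering the candidates gives hardness above $n/2$.}
Sheldon and Young~\cite{SY} reached $n/2+\sqrt{\alpha n\ln n}$ for $V_\U$. Their key observation, which we also use, is that candidates far from the approximation can be thrown away without losing every witness. They apply it to the set of all $2^n$ strings. After each call, the survivors are renumbered, and the new numbering is compiled into a new verifier. This requires ranking and unranking in the intersection of a Hamming ball with an interval. It also requires tracking the witness length, and the size and running time of the nested verifiers. We know of no other proof of their theorem.

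For the natural 3-SAT verifier they proved hardness at $n/2-n^\epsilon$, and left distance $n/2$ open.

\paragraph{Other related work.}
Pruning the self-reduction tree of SAT to polynomial width goes back to Berman~\cite{Berman} and Fortune~\cite{Fortune}. Our pruning rule is a many-candidate form of Selman's selector functions~\cite{Selman}.

The codes we use are also known. Part~(i) of Lemma~\ref{lem:cover} is a result of Alon, reported by Rabani and Shpilka~\cite{RS} (see also~\cite{Bazzi}). Our construction is essentially his, and its analysis is Berger's fourth moment method~\cite{Berger}. Part~(ii) is the usual random covering argument~\cite{CHLL}. Both parts are proved below.

\subsection{New results}

\paragraph{A short list and one verifier suffice.}
Section~\ref{sec:main} proves both parts of the main theorem of~\cite{SY}, with the original parameters. The idea is as follows. Given $m$ partial assignments, label them with strings $c_1,\dots,c_m$, chosen so that \emph{every} string is far from some label. Let a witness consist of a satisfying assignment and the label of a partial assignment that it extends. The labels are so long that they make up nearly all of the witness. Whatever the approximation algorithm answers, some label is far from the answer, and its partial assignment can be dropped. So breadth-first search for a satisfying assignment never needs more than $2m$ candidates.

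There is no ranking, unranking or nesting of verifiers, and all calls use the same witness length. In exchange we need the labels, which Lemma~\ref{lem:cover} supplies.

\paragraph{The same algorithm gives two further results.}
The natural 3-SAT verifier is hard to approximate within $n/2+\gamma\sqrt n$ for every $\gamma<1/2$ (Section~\ref{sec:sat}). Also, the exponent $4\alpha+1$ in the randomized part of the main theorem can be lowered to $2\alpha+\epsilon$, which is optimal up to $\epsilon$ (Section~\ref{sec:gaps}). The proof of the main theorem uses neither result.

\section{A short list shows that the universal verifier is hard to approximate}\label{sec:main}

Fix $\alpha>0$ and write $H=\sqrt{\alpha n\ln n}$. Call two $n$-bit strings \emph{far} if their Hamming distance exceeds $n/2+H+\sqrt n$. Call a list $c_1,\dots,c_m$ of $n$-bit strings a \emph{cover} if every $n$-bit string is far from some $c_i$. (The complements of the $c_i$ then form a covering code.)

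\begin{lemma}\label{lem:cover}
Fix $\beta>2\alpha$, and let $n$ be a sufficiently large power of two.
\begin{enumerate}
\item[(i)] A cover can be constructed deterministically in time polynomial in $n$.
\item[(ii)] A list of $n\lceil n^\beta\rceil$ independent, uniformly random strings is a cover with probability at least $1-(2/e)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write bits as $\pm1$, so that $\dist(a,c)=(n-\langle a,c\rangle)/2$. Let $k$ be the least power of two that is at least $48\lceil\alpha\rceil\log_2 n$, and let $b=n/k$. Let $Y$ be a list of $b^4$ strings in $\{\pm1\}^b$ such that a random member has $4$-wise independent, uniform coordinates. For example, evaluate each polynomial of degree at most $3$ over $\F_b$ at all $b$ points, and keep one bit of each value~\cite{Joffe}. The cover consists of the $2^kb^4=n^{O(1)}$ concatenations
\[
(\sigma_1y,\ \sigma_2y,\ \dots,\ \sigma_ky),\qquad \sigma\in\{\pm1\}^k,\quad y\in Y .
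\]

Given any string $a$, cut it into blocks $a_1,\dots,a_k$ of length $b$. For random $y\in Y$, the variable $Z=\langle a_i,y\rangle$ has $\E Z^2=b$ and $\E Z^4\le 3b^2$. H\"older's inequality $\E Z^2\le(\E|Z|)^{2/3}(\E Z^4)^{1/3}$ then gives $\E|Z|\ge\sqrt{b/3}$. Hence some $y\in Y$ has
\[
\sum_{i=1}^k|\langle a_i,y\rangle|\ \ge\ k\sqrt{b/3}\ =\ \sqrt{nk/3}\ \ge\ 4H .
\]
Choose each $\sigma_i$ so that $\sigma_i\langle a_i,y\rangle\le0$. The resulting string has distance at least $n/2+2H$ from $a$, so it is far from $a$ when $n$ is large.

\smallskip
(ii) Let $q$ be the probability that a random string is far from a given one. There are at least $\lfloor\sqrt n\rfloor$ integers $j$ with $H+\sqrt n<j\le H+2\sqrt n$. Each has $j=(1+o(1))H$, so
\[
\binom{n}{n/2+j}\Big/\binom{n}{n/2}
=\prod_{i=1}^{j}\Bigl(1-\frac{j}{n/2+i}\Bigr)
\ge\Bigl(1-\frac{2j}{n}\Bigr)^{j}
=n^{-2\alpha-o(1)} .
\]
Summing over $j$ and using $\binom{n}{n/2}\ge2^n/\sqrt{2n}$ gives
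\begin{equation}\label{eq:tail}
q\ \ge\ n^{-2\alpha-o(1)}\ \ge\ n^{-\beta}.
\end{equation}
So a given string is far from no member of the list with probability at most $(1-q)^{n/q}\le e^{-n}$. Take a union bound over the $2^n$ strings.
\end{proof}

We can now prove the theorem.

\begin{theorem}[Sheldon and Young~\cite{SY}]\label{thm:main}
Fix $\alpha>0$.
\begin{enumerate}
\item[(i)] If $V_\U$ has an $(n/2+\sqrt{\alpha n\ln n})$-approximation algorithm, then \cc{P}${}={}$\cc{NP}.
\item[(ii)] If $V_\U$ has a randomized $(n/2+\sqrt{\alpha n\ln n})$-approximation algorithm with failure probability $O\bigl(1/(n^{4\alpha+1}\sqrt{\alpha\ln n})\bigr)$, then \cc{RP}${}={}$\cc{NP}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We decide whether a 3-CNF formula $\varphi$ on $\ell$ variables is satisfiable. Call a string \emph{live} if it is a prefix of a satisfying assignment. Choose a power of two $n$, polynomial in $\ell$ and larger than a suitable constant, with $\ell\le\min(\sqrt n,n^\alpha)$. Construct a cover $c_1,\dots,c_m$ by Lemma~\ref{lem:cover}(i).

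Define a verifier $W$, on inputs $x=(\varphi,p_1,\dots,p_m,c_1,\dots,c_m)$, as follows:
\begin{quote}
\emph{Accept $w$ iff, for some $j$, the string $w$ is $c_j$ with its first $\ell$ bits overwritten by a satisfying assignment that begins with $p_j$.}
\end{quote}
The hypothesis gives an $(n/2+H)$-approximation algorithm $A$ for $W$. Run the algorithm in Figure~\ref{fig:alg}.

\begin{figure}[ht]
\centering
\fbox{\parbox{0.9\textwidth}{
1.\quad Let the list $L$ contain just the empty string.\\[2pt]
2.\quad Repeat $\ell$ times:\\[2pt]
2.1\qquad Replace each $p$ in $L$ by $p0$ and $p1$.\\[2pt]
2.2\qquad While $|L|\ge m$:\\[2pt]
2.3\qquad\quad Let $p_1,\dots,p_m$ be the first $m$ entries of $L$, and let $a\leftarrow A(x,n)$.\\[2pt]
2.4\qquad\quad Delete $p_i$ from $L$, where $i$ maximizes $\dist(a,c_i)$.\\[2pt]
3.\quad Accept iff some string in $L$ satisfies $\varphi$.
}}
\caption{Breadth-first search, pruned by the approximation algorithm $A$.}\label{fig:alg}
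\end{figure}

\emph{Correctness.}
The algorithm never accepts an unsatisfiable formula. If $\varphi$ is satisfiable, we claim that $L$ always contains a live string, so that line~3 accepts. This holds at the start, and line~2.1 preserves it. Suppose that line~2.4 deletes a live string $p_i$. Then $x$ has a witness, so $a$ is within $n/2+H$ of some witness $w$. By the definition of $W$, there is a live $p_j$ with $\dist(w,c_j)\le\ell$. Therefore
\[
\dist(a,c_j)\ \le\ n/2+H+\sqrt n\ <\ \dist(a,c_i),
\]
where the last inequality holds because $c_1,\dots,c_m$ is a cover. So $j\ne i$, and the live string $p_j$ stays in $L$.

\smallskip
\emph{Running time.}
The list always has at most $2m$ entries, so each of the $\ell$ rounds calls $A$ at most $m$ times. Every call has an input of polynomial size.

\smallskip
\emph{Part (ii).}
Fix a rational $\beta$ with $2\alpha<\beta<3\alpha$. Run the same algorithm with the random list of Lemma~\ref{lem:cover}(ii), using fresh coins in each call to $A$. It errs only if $\varphi$ is satisfiable and either the list is not a cover or some call fails. There are at most $\ell m=O(n^{\alpha}\cdot n^{1+3\alpha})$ calls. So the error probability is at most $(2/e)^n+O(1/\sqrt{\ln n})$, which is below $1/2$ for large $n$. Thus 3-SAT is in \cc{RP}.
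\end{proof}

\section{The natural 3-SAT verifier is hard to approximate within $n/2$}\label{sec:sat}

At distances near $n/2$, the Hadamard code can supply the labels. It is small enough that a 3-CNF formula with few extra variables can take the place of $W$.

\begin{theorem}\label{thm:sat}
Fix $0\le\gamma<1/2$ and $\epsilon>0$.
\begin{enumerate}
\item[(i)] If the natural verifier for 3-SAT has an $(n/2+\gamma\sqrt n)$-approximation algorithm, then \cc{P}${}={}$\cc{NP}.
\item[(ii)] If it has a randomized one with failure probability $O(n^{-1-\epsilon})$, then \cc{RP}${}={}$\cc{NP}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use Figure~\ref{fig:alg} with new labels and a new query. Choose $s=2^r\ge\ell^3$, polynomial in $\ell$ and larger than a suitable constant. Let $m=s^3$ and $N=m/2$. For each index $i=(\sigma,g)\in\F_2\times\F_2^{3r-1}$, let $c_i$ be the $N$-bit truth table of $v\mapsto\sigma+g\cdot v$.

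In $\pm1$ notation, the labels are $N$ orthogonal vectors and their negations. By Parseval's identity, every $a\in\{\pm1\}^N$ has inner product at most $-\sqrt N$ with some label. That label has distance at least $N/2+\sqrt N/2$ from $a$.

Given the prefixes $p_i$, which all have the same length, we build a formula $\psi$. Its variables include the bits of an index $i=(\sigma,g)$, also viewed as three $r$-bit strings $(i_1,i_2,i_3)$. They also include an $\ell$-bit assignment $w$, and the variables $z$, $e$, $y$ introduced below. The constraints are these.
\begin{enumerate}
\item The assignment $w$ satisfies each clause of $\varphi$.
\item The $N$ variables $z_v$ satisfy $z_0=\sigma$, and $z_{v'}=z_v+g_h$ whenever $v$ and $v'$ differ only in coordinate $h$. This forces $z=c_i$.
\item For $t\in\{1,2,3\}$ and each string $u$ of at most $r$ bits, $e_{t,u}$ is true iff $i_t$ begins with $u$. It is true for empty $u$. Otherwise it is defined from one bit of $i_t$ and the variable for $u$ without its last bit.
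\item For all $u_1,u_2,u_3\in\{0,1\}^r$ and each position $h$ of the prefixes,
\[
e_{1,u_1}\wedge e_{2,u_2}\ \Rightarrow\ y_{u_3,h}=p_{(u_1,u_2,u_3)}[h],
\qquad\qquad
e_{3,u_3}\ \Rightarrow\ w_h=y_{u_3,h}.
\]
This forces $y_{u,h}=p_{(i_1,i_2,u)}[h]$ for every $u$, and then forces $w$ to begin with $p_i$.
\end{enumerate}
Each constraint involves at most three variables, so $\psi$ can be written in 3-CNF. (Two dummy variables suffice to pad short clauses, if desired.) It has a satisfying assignment with index $i$ iff $p_i$ is live, and every such assignment has $z=c_i$. The number of variables is $n=N+O(s\ell)=N+o(\sqrt N)$.

In line~2.3, approximate a satisfying assignment of $\psi$, and let $a$ be the $z$-part of the output. If some $p_i$ is live, then some live $p_j$ has
\[
\dist(a,c_j)\ \le\ n/2+\gamma\sqrt n\ =\ N/2+(\gamma+o(1))\sqrt N\ <\ N/2+\sqrt N/2 .
\]
So line~2.4 does not delete $p_j$. The rest of the proof is that of Theorem~\ref{thm:main}(i).

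\smallskip
(ii) There are at most $\ell m=O(\ell n)$ calls. Take $s$ large enough that $\ell\le n^{\epsilon/2}$, and apply a union bound.
\end{proof}

\section{One gap closes and others remain}\label{sec:gaps}

Deleting many prefixes per call strengthens the randomized part of Theorem~\ref{thm:main}.

\begin{proposition}
For every $\epsilon>0$, Theorem~\ref{thm:main}(ii) holds with failure probability $O(n^{-2\alpha-\epsilon})$.
\end{proposition}

\begin{proof}
Fix a rational $\beta$ with $2\alpha<\beta<2\alpha+\epsilon/2$, and take $n$ large enough that also $\ell\le n^{\epsilon/2}$. Use $m=8n\lceil n^\beta\rceil$ random labels. By~\eqref{eq:tail}, the number of labels far from a given string has mean at least $8n$. By the Chernoff bound, it is below $4n$ with probability at most $e^{-n}$. So, with probability at least $1-(2/e)^n$, every string is far from at least $4n$ labels.

Line~2.4 may then delete the $4n$ prefixes with the farthest labels, since the live $p_j$ in the proof of Theorem~\ref{thm:main} is not among them. There are now $O(\ell n^\beta)$ calls, and the probability that any of them fails is $O(n^{\beta-2\alpha-\epsilon/2})=o(1)$.
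\end{proof}

The exponent $2\alpha$ is the right one. By Hoeffding's inequality, guessing a random string fails with probability at most $e^{-2H^2/n}=n^{-2\alpha}$. (The arXiv version of~\cite{SY} gives the exponent $4\alpha$ for random guessing. Inequality~\eqref{eq:tail}, applied to an instance with one witness, shows that it should be $2\alpha$. Their hardness proof is unaffected.)

For 3-SAT, two gaps remain. Theorem~\ref{thm:sat} stops at $n/2+\Theta(\sqrt n)$, short of $n/2+\Theta(\sqrt{n\log n})$. It also says nothing about larger failure probabilities:
\begin{quote}
\emph{Can a polynomial-time algorithm get within distance $n/2$ of a satisfying assignment of a satisfiable 3-CNF formula with probability $0.99$?}
\end{quote}

\begin{thebibliography}{99}
\bibitem{Bazzi} L.~Bazzi. On the covering radius of small codes versus dual distance. arXiv:1707.06628, 2017.
\bibitem{Berger} B.~Berger. The fourth moment method. \emph{SIAM J. Comput.} 26(4), 1997.
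\bibitem{Berman} P.~Berman. Relationship between density and deterministic complexity of NP-complete languages. In \emph{Proc. ICALP}, 1978.
\bibitem{CHLL} G.~Cohen, I.~Honkala, S.~Litsyn and A.~Lobstein. \emph{Covering Codes}. North-Holland, 1997.
\bibitem{FLN} U.~Feige, M.~Langberg and K.~Nissim. On the hardness of approximating NP witnesses. In \emph{Proc. APPROX}, pp.~120--131, 2000.
\bibitem{Fortune} S.~Fortune. A note on sparse complete sets. \emph{SIAM J. Comput.} 8(3), 1979.
\bibitem{GR} V.~Guruswami and A.~Rudra. Soft decoding, dual BCH codes, and better list-decodable $\epsilon$-biased codes. \emph{IEEE Trans. Inform. Theory} 57(2), 2011.
\bibitem{GS} V.~Guruswami and M.~Sudan. List decoding algorithms for certain concatenated codes. In \emph{Proc. STOC}, 2000.
\bibitem{Joffe} A.~Joffe. On a set of almost deterministic $k$-independent random variables. \emph{Ann. Probab.} 2(1), 1974.
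\bibitem{KS} R.~Kumar and D.~Sivakumar. Proofs, codes, and polynomial-time reducibilities. In \emph{Proc. CCC}, 1999.
\bibitem{RS} Y.~Rabani and A.~Shpilka. Explicit construction of a small $\epsilon$-net for linear threshold functions. \emph{SIAM J. Comput.} 39(8):3501--3520, 2010.
\bibitem{Selman} A.~Selman. P-selective sets, tally languages, and the behavior of polynomial time reducibilities on NP. \emph{Math. Systems Theory} 13, 1979.
\bibitem{SY} D.~Sheldon and N.~E. Young. Hamming approximation of NP witnesses. \emph{Theory of Computing} 9(22):685--702, 2013. arXiv:1208.0257.
\end{thebibliography}

\end{document}
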